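\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\journal{ }

\def\gl{\mathfrak{gl}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fj{\mathfrak{j}}
\def\fk{\mathfrak{k}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fs{\mathfrak{s}}
\def\fK{\mathfrak{K}}
\def\fL{\mathfrak{L}}
\def\cF{\mathcal{F}}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\def\ev{\mathrm{ev}}
\def\tr{\mathrm{tr}}
\def\dd{\mathrm{d}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\supp{\mathrm{supp}}
\newcommand\ol{\overline}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}
\title{Simple quasi-finite modules for arbitrary map superalgebras related to the Witt algebras}
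\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_n$ be the Lie algebra of vector fields on a torus, $\fg$ any Lie superalgebra on which $\gl_n$ acts by even derivations, and $R$ any unital supercommutative superalgebra. We classify the simple quasi-finite modules for the map superalgebra $R\otimes\big(W_n\ltimes(\bC[t_1^{\pm1},\dots,t_n^{\pm1}]\otimes\fg)\big)$. No finiteness or diagonalizability assumption is made. The simple cuspidal modules need not be evaluation modules, even when $n=1$, $\dim\fg=1$ and $\dim R=2$. We show that characters and an explicit family of Clifford modules account for all the others.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The ground field is $\bC$, and $\bZ_+$ and $\bN$ stand for the non-negative and the positive integers. Modules, ideals and subalgebras are $\bZ_2$-graded, and modules are compared up to a change of parity. A subspace is called cofinite if it has finite codimension. Tensor products of elements and of subspaces are often written by juxtaposition.

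Let $A=\bC[t_1^{\pm1},\dots,t_n^{\pm1}]$ with $n\ge1$, and let $\fh$ be the span of the derivations $\partial_i=t_i\frac{\partial}{\partial t_i}$. The Witt algebra is $W=W_n=A\otimes\fh$. A module on which $\fh$ is diagonalizable is a weight module. It is quasi-finite if its weight spaces are finite dimensional, and cuspidal if their dimensions are bounded. The simple quasi-finite $W_n$-modules were found by Mathieu \cite{Ma} for $n=1$, and by Billig and Futorny \cite{BF}, building on \cite{MZ}, for all $n$.

The same problem has been solved for a number of map algebras. Among them are the loop and map Virasoro algebras \cite{GLZ,S}, the loop extended Witt algebras \cite{SCPR}, and the map full toroidal algebras \cite{Mu}, the last by means of \cite{P}. In all these cases the simple cuspidal modules are evaluation modules at a single point.

Cai, L\"u and Wang \cite{CLW} treated the superalgebras $\fL=W_1\ltimes(A\otimes\fg)$ attached to an even derivation $d$ of a Lie superalgebra $\fg$. For finite dimensional $\fg$ and diagonalizable $d$ without eigenvalue $1$, they showed that simple cuspidal $\fL$-modules are quotients of Jet modules. They also stated that, for a Noetherian supercommutative $R$, all simple cuspidal modules for the map superalgebra are evaluation modules \cite[Theorem 5.6]{CLW}. L\"u, You and Zhao \cite{LYZ} classified the simple quasi-finite modules for twisted forms and central extensions of $\fL$. They allow $d$ to be non-diagonalizable, but $\fg$ is finite dimensional, the eigenvalue $1$ is excluded, and $R=\bC$.

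We work in the following setting. Regard $\bZ^n$ as the lattice in $\fh^*$ whose basis $\epsilon_1,\dots,\epsilon_n$ is dual to $\partial_1,\dots,\partial_n$. The Lie algebra $\gl_n=\fh^*\otimes\fh$ acts on $\fh$ by $(r\otimes u)v=-\langle v,r\rangle u$. Let $\fg$ be \emph{any} Lie superalgebra with \emph{any} action of $\gl_n$ by even derivations, and put $F=\fh\oplus\fg$. Define $\fL=A\otimes F=W\ltimes(A\otimes\fg)$ by
\begin{equation}\label{bracket}
\begin{aligned}
{}[t^ru,t^sx]&=t^{r+s}\big(\langle u,s\rangle x+(r\otimes u)x\big)&&(u\in\fh,\ x\in F),\\
[t^rx,t^sy]&=t^{r+s}[x,y]&&(x,y\in\fg).
\end{aligned}
\end{equation}
For $n=1$ we write $d_i=t^i\partial_1$; the action of $\gl_1$ is then one derivation $d$, and we recover the algebras of \cite{CLW}. For \emph{any} unital supercommutative associative superalgebra $R$, let $\fL_R=R\otimes\fL$ with $[\sigma y,\rho z]=(-1)^{|y||\rho|}\sigma\rho[y,z]$.

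Our main result, Theorem \ref{main}, lists all simple quasi-finite $\fL_R$-modules. Its cuspidal part, Theorem \ref{cuspidal}, says the following. After tensoring with a character, a nontrivial simple cuspidal module is a quotient of an explicit module $T(\lambda,\psi,\omega,V)$. Here $\psi:R\to\bC$ is a point, $V$ is a simple finite dimensional $\gl_n\ltimes\fg$-module, and $\omega$ is a bilinear form of finite rank between the odd parts of $R$ and $\fg$.

The parameter $\omega$ cannot be dropped. For $\omega\neq0$ the module is simple and is not an evaluation module. This already happens under the hypotheses of \cite[Theorem 5.6]{CLW}, so that statement is false as it stands (Example \ref{counter}). Corollary \ref{evaluation} gives the exact condition under which it holds up to characters. Twisted forms and central extensions are not considered here.

We use two results of \cite{BF}: the classification for $W_n$, and the cuspidality of the $A$-cover. Jet modules go back to \cite{B}, and the subalgebra $\fa_0$ of Section \ref{Jet} is the algebra $\mathcal T_\psi$ of \cite{CLW}. Instead of constructing a cover for $\fL_R$, we look for a finite dimensional $\fa_0$-submodule in the completion of a module, much as in the theory of conformal modules \cite{CK}. Clifford modules then arise in the way familiar from solvable Lie superalgebras \cite{K}. The finiteness proof for highest weight modules adapts the polynomial argument of \cite{BB,BZ}.

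Section \ref{pre} contains commutator computations and the results we quote. In Section \ref{Jet} we determine the simple fibres of Jet modules. Cuspidal modules are classified in Section \ref{cusp} and quasi-finite modules in Section \ref{qf}. Section \ref{example} gives examples.

\section{Preliminaries}\label{pre}

The top of a highest weight module is a module for a subalgebra of rank $n-1$, so we treat such subalgebras together with $\fL$. Fix $1\le m\le n$ and put
\[
H=\bZ\epsilon_1+\dots+\bZ\epsilon_m,\qquad B=\bC[t_1^{\pm1},\dots,t_m^{\pm1}],\qquad \fK=B\otimes F,\qquad \fK_R=R\otimes\fK .
\]
Let $\fh_m$ be the span of $\partial_1,\dots,\partial_m$, so that $W_m=B\fh_m\subseteq\fK$. Let $\fp\subseteq\gl_n$ be the span of the $r\otimes u$ with $r\in H$, $u\in\fh$, and let $\widehat\fg=\fp\ltimes\fg$. For $m=n$ we have $\fK=\fL$ and $\widehat\fg=\gl_n\ltimes\fg$. A simple weight $\fK_R$-module is supported in one coset of $H$.

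Put $D_{r,u}x=(r\otimes u)x-\langle u,r\rangle x$. Note that $D_{\epsilon_1,\partial_1}$ is invertible on $\fh$ and on $\fh_m$. For $f,a\in B$, $r\in H$, $u\in\fh$ and $x\in F$, formula \eqref{bracket} gives
\begin{align}
[fu,ax]&=u(fa)\,x+a\sum_{i\le m}\partial_i(f)\,D_{\epsilon_i,u}x,\label{id1}\\
[t^rfu,ax]-[fu,t^rax]&=t^rfa\,D_{r,u}x.\label{id2}
\end{align}
For a $\fp$-submodule $E\subseteq F$, let $E^\circ$ be the sum of the spaces $D_{r,u}E$ with $r\in H$, $u\in\fh$. Thus $\fh^\circ=\fh$. Put $F'=F^\circ+[\fg,\fg]$ and $\fK'=[\fK,\fK]$.

Let $\fm\subset B$ be the ideal of the point $1=(1,\dots,1)$, and let $\fm^p_\circ$ consist of the elements of $\fm^p$ with zero constant term. Here $\fm^0=B$. Every nonzero ideal of $B$ has an element with nonzero constant term. Therefore
\begin{equation}\label{const}
B\fm^p_\circ=\fm^p,\qquad \fm^p=\fm^p_\circ+\fm^l\quad(l\ge p).
\end{equation}

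\begin{lemm}\label{comm}
Let $p,q,s\in\bZ_+$.
\begin{enumerate}
\item $\sum_{i\le m}\partial_i(\fm^{p+1})=\fm^p_\circ$.
\item $[\fm^p\fh,\fm^qE]\supseteq\fm^{p+q}E^\circ+\fm^{p+q}_\circ E$ for every $\fp$-submodule $E\subseteq F$.
\item $\fK'=\fm^0_\circ F+BF'$, and
\[
\fm^{p+q+s}\fK\cap\fK'\subseteq[\fm^p\fh,\fm^qF]+[[\fm^p\fh,\fm^qF],\fm^sF].
\]
\item The ideal of $\fK_R$ generated by $W_m$ is $R\fK'=[\fK_R,\fK_R]$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The inclusion $\subseteq$ is clear. For $a\in\fm^p_\circ$, the form $a\frac{\dd t_1}{t_1}\wedge\dots\wedge\frac{\dd t_m}{t_m}$ equals $\dd\eta$ for some $\eta$. Let $\eta_0$ be the Taylor polynomial of $\eta$ at $1$ of degree $p$. The coefficient of $\dd\eta_0$ has degree less than $p$ and lies in $\fm^p$, so $\dd\eta_0=0$. Thus we may replace $\eta$ by $\eta-\eta_0$, whose coefficients lie in $\fm^{p+1}$. This gives $a=\sum\partial_i(b_i)$ with $b_i\in\fm^{p+1}$.

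(2) By \eqref{id2} the left side contains $\fm^{p+q}E^\circ$. By \eqref{id1} it then contains $u(fa)x$ for $f\in\fm^{p+1}$, $a\in\fm^q$, $x\in E$. Now use (1).

(3) By (2) and \eqref{const}, the right side of the displayed inclusion contains $\fm^N_\circ F+\fm^NF'$, where $N=p+q+s$. The case $N=0$, together with \eqref{id1}, gives the formula for $\fK'$. That formula shows $\fm^N\fK\cap\fK'=\fm^N_\circ F+\fm^NF'$.

(4) The ideal contains $B\fh$ by \eqref{id2} with $r=\epsilon_1$, $u=\partial_1$. Apply (3) with $p=q=s=0$.
\end{proof}

A \emph{character} of $\fK_R$ is an even linear form $\chi$ vanishing on $R\fK'$, and $\bC_\chi$ denotes the corresponding module. By Lemma \ref{comm}(3), a character is an even linear form on $R\otimes(F/F')$ applied to the constant term. For $n=1$ we have $F/F'=\fg/((d-1)\fg+[\fg,\fg])$.

\begin{lemm}\label{schur}
Let $U\neq0$ be a finite dimensional module for a Lie superalgebra $\fs$.
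\begin{enumerate}
\item If $U$ is simple and $z\in\fs$ is homogeneous with $[z,\fs]U=0$, then $z$ acts by a scalar, which is zero when $z$ is odd.
\item If all even elements of $\fs$ act nilpotently, then $\fs$ kills a nonzero vector.
\end{enumerate}
\end{lemm}

\begin{proof}
In (1) use Schur's lemma for even $z$. For odd $z$ we have $z^2U=0$, and $\ker z$ is a submodule. In (2) an odd $z$ is also nilpotent, since $2z^2=[z,z]$. So Engel's theorem for superalgebras applies (see \cite[Lemma 2.3]{CLW}).
\end{proof}

A surjective homomorphism $\ell:\bZ^n\to\bZ$ may be regarded as an element of $\fh$. We call $\ell(\mu)$ the level of $\mu\in\fh^*$. The levels in a coset of $\bZ^n$ differ by integers, so they are ordered. A weight module supported in one coset is \emph{$\ell$-bounded} if the levels of its weights are bounded above.

\begin{theo}[{\cite[Section 4 and Theorem 1.1]{BF}}; \cite{Ma} for (2) with $n=1$]\label{BF}
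\leavevmode
\begin{enumerate}
\item Let $M$ be a cuspidal $W_m$-module supported in one coset of $H$. Its $A$-cover, the span in $\Hom(B,M)$ of the maps $a\mapsto(ay)w$ with $y\in W_m$, $w\in M$, is cuspidal. Here the map attached to $y$ of degree $r$ and $w$ of weight $\mu$ has weight $\mu+r$.
\item A nontrivial simple quasi-finite $W_n$-module is either $\ell$-bounded for some $\ell$, or a subquotient of a module of tensor fields with finite dimensional fibre. In the second case it is cuspidal, and every nonzero element of its coset is a weight.
\end{enumerate}
\end{theo}

\section{Jet modules for $\fK_R$}\label{Jet}

Fix a homomorphism of unital superalgebras $\psi:R\to\bC$, with kernel $\fn$. Put
\[
C_k=\sum_{i+2j\ge k}\fn^j\otimes\fm^i\subseteq R\otimes B,\qquad \fa_k=C_{k+1}\fh+C_k\fg\qquad(k\in\bZ_+),
\]
where $\fn^0=R$. Since $C_jC_k\subseteq C_{j+k}$ and $\partial_iC_{k+1}\subseteq C_k$, we have $[\fa_j,\fa_k]\subseteq\fa_{j+k}$.

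Define $\ev:\fK_R\to\fh$ by $\ev(\sigma au)=\psi(\sigma)a(1)u$ for $u\in\fh$, and $\ev(RB\fg)=0$. Its kernel is $\fa_0$. Moreover
\[
\fa_1=\fa'\oplus\fn F,\qquad\text{where }\ \fa'=\fm^2\fh+\fm\fg+\fn\fm F .
\]
The assignments $(t^r-1)u\mapsto r\otimes u$ and $ax\mapsto a(1)x$ $(x\in\fg)$ identify $\fa_0/\fa_1$ with $\widehat\fg$. In this way $\widehat\fg$-modules are $\fa_0$-modules.

For $\lambda\in\fh^*$ and a finite dimensional $\fa_0$-module $U$, the \emph{Jet module} with fibre $U$ is $\cF_\lambda(U)=\bigoplus_{\mu\in\lambda+H}Ut^\mu$. An element $z\in\fK_R$ of degree $r$ acts by
\begin{equation}\label{jetaction}
z\cdot wt^\mu=\big(\langle\ev z,\mu\rangle w+(z-\ev z)w\big)t^{\mu+r}.
\end{equation}
This is a representation. Indeed, if $y,z$ have degrees $r,s$ and $u=\ev y$, $v=\ev z$, then
\[
\ev[y,z]=\langle u,s\rangle v-\langle v,r\rangle u,\qquad [y-u,z-v]=[y,z]-\langle u,s\rangle z+\langle v,r\rangle y .
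\]
For a character $\chi$ of $\fK_R$ we have $\cF_\lambda(\bC_\chi\otimes U)=\bC_\chi\otimes\cF_\lambda(U)$.

The subalgebra $\fc=\fm W_m+\fm^2\fK_R$ does not depend on $\psi$, and $\fc+\fn\fK\subseteq\fa_0$.

\begin{lemm}\label{ann}
\begin{enumerate}
\item A finite dimensional $\fc$-module is killed by $\fm^l\fK_R\cap R\fK'$ for some $l$.
\item A finite dimensional $(\fc+\fn\fK)$-module is killed by $\fa_l\cap R\fK'$ for some $l$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\fj$ be the annihilator.

(1) The field $(t-1)^\alpha\frac{\partial}{\partial t_i}$ is an eigenvector of $\mathrm{ad}\sum_{j\le m}(t_j-1)\frac{\partial}{\partial t_j}$ with eigenvalue $|\alpha|-1$. So it lies in $\fj$ once $|\alpha|\ge k$, for some $k\ge1$. Hence $f\partial_1$ and $t_1f\partial_1$ lie in $\fj$ for every polynomial $f\in\fm^k$. Now \eqref{id2}, with $r=\epsilon_1$, $u=\partial_1$, $a\in\fm^2$ and $x\in\fh$, gives $\fm^{k+2}\fh\subseteq\fj$. By Lemma \ref{comm}(3) with $(p,q,s)=(k+2,2,2)$ we may take $l=k+6$.

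(2) Take $l$ as in (1), so that $R\fm^l\fh\subseteq\fj$. Suppose $\fn^j\fm^{l-j}\fh\subseteq\fj$ with $j<l$. Bracketing with $\fn\fh_m$ and using Lemma \ref{comm}(1), we get $\fn^{j+1}\fm_\circ^{l-j-1}\fh\subseteq\fj$. Then $\fn^{j+1}\fm^{l-j-1}\fh\subseteq\fj$ by \eqref{const}. By induction $\fn^lB\fh\subseteq\fj$. Bracketing twice with $\fn\fK$ gives $\fn^N\fK'\subseteq\fj$ for $N=l+2$, by Lemma \ref{comm}(3).

Since $\fK=\fK'+\fm^N\fK$, we have
\[
\fa_{3N}\subseteq\fm^N\fK_R+\fn^N\fK=\fm^N\fK_R+\fn^N\fK'.
\]
Thus $\fa_{3N}\cap R\fK'\subseteq(\fm^N\fK_R\cap R\fK')+\fn^N\fK'\subseteq\fj$.
\end{proof}

We now construct simple $\fa_0$-modules on which $\fa_1$ acts nontrivially. Put
\[
P_\psi=R_{\bar1}/\fn_{\bar0}R_{\bar1},\qquad Q=\fg_{\bar1}/\big(\fp\,\fg_{\bar1}+[\fg_{\bar0},\fg_{\bar1}]\big).
\]
Take $\zeta\in P_\psi^*$ and $\theta\in Q^*$, regarded as linear forms on $R$ and $\fg$ that vanish on the even parts. Let $\Omega$ be the space of differential forms over $B$. View $au\in B\fh$ as a derivation of $B$, with Lie derivative $\mathcal L_{au}$ and contraction $\iota_{au}$. Then
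\begin{equation}\label{cartan}
\begin{aligned}
\sigma au&\mapsto\psi(\sigma)\mathcal L_{au}+\zeta(\sigma)\iota_{au}&&(u\in\fh),\\
\sigma ax&\mapsto\theta(x)\big(\psi(\sigma)\,\dd a\wedge{}+\zeta(\sigma)a\big)&&(x\in\fg)
\end{aligned}
\end{equation}
is a representation of $\fK_R$ on $\Omega$.

To see this, note that $\sigma\mapsto\psi(\sigma)+\zeta(\sigma)\xi$ is a homomorphism from $R$ to the Grassmann algebra $\Lambda(\xi)$, and that $\theta$ vanishes on $\fp\fg+[\fg,\fg]$. So we may assume that $R=\Lambda(\xi)$ and that $\fg$ is spanned by one odd element, with trivial $\fp$-action. The required relations are then the identities of Cartan calculus
\[
[\mathcal L_X,\mathcal L_Y]=\mathcal L_{[X,Y]},\qquad[\mathcal L_X,\iota_Y]=\iota_{[X,Y]},\qquad[\mathcal L_X,\dd a\wedge]=\dd(Xa)\wedge,
\]
\[
[\mathcal L_X,a]=[\iota_X,\dd a\wedge]=Xa,
\]
together with the vanishing of all other supercommutators.

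The subalgebra $\fa_0$ preserves $\fm\Omega$. So it acts on $S(\zeta,\theta)=\Omega/\fm\Omega=\Lambda(H\otimes\bC)$. On this module $(t^r-1)u$ acts as $r\otimes u\in\fp$, and for $\sigma\in\fn$, $u\in\fh$, $x\in\fg$,
\begin{equation}\label{clifford}
t^rx\mapsto\theta(x)\,r\wedge,\qquad \sigma t^ru\mapsto\zeta(\sigma)\iota_u,\qquad \sigma t^rx\mapsto\zeta(\sigma)\theta(x).
\end{equation}

Let $\omega\in P_\psi^*\otimes Q^*$, that is, let $\omega$ be a bilinear form of finite rank $k$ on $P_\psi\times Q$. Write $\omega=\sum_{i=1}^k\zeta_i\otimes\theta_i$ and put
\[
S_\omega=S(\zeta_1,\theta_1)\otimes\dots\otimes S(\zeta_k,\theta_k),\qquad S_0=\bC .
\]
The $\zeta_i$ are linearly independent, and so are the $\theta_i$. By \eqref{clifford}, the image of $\fa_1$ contains all contractions and exterior multiplications by generators of $S_\omega=\Lambda(H\otimes\bC^k)$. Hence it generates the unital algebra $\End S_\omega$. Also, every even element of $\fa_1$ acts on $S_\omega$ by a scalar. This scalar is zero on $\fa'+\fn_{\bar0}F$, and is $\omega(\sigma,x)$ on $\sigma x\in R_{\bar1}\fg_{\bar1}$.

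\begin{theo}\label{fibres}
The simple finite dimensional $\fa_0$-modules are exactly the modules $\bC_\chi\otimes V\otimes S_\omega$, where $\chi$ is a character of $\fK_R$, $V$ is a simple finite dimensional $\widehat\fg$-module, and $\omega\in P_\psi^*\otimes Q^*$.
\end{theo}

\begin{proof}
These modules are simple, because $\fa_1$ kills $V$ and generates $\End S_\omega$.

Conversely, let $U$ be simple and finite dimensional. By Lemma \ref{ann}(2) it is killed by $\fa_l\cap R\fK'$ for some $l\ge1$, hence by $[\fa_0,\fa_l]$. By Lemma \ref{schur}(1), $\fa_l$ acts through an even linear form on $\fa_l/(\fa_l\cap R\fK')\cong\fK_R/R\fK'$. This form is a character $\chi$. After tensoring with $\bC_{-\chi}$ we may assume $\fa_lU=0$.

Put $\tau(z)=\tr_U(z)/\dim U$, using the ordinary trace. Then $\tau$ vanishes on odd elements, on $\fa_l$ and on $[(\fa_0)_{\bar0},\fa_0]$. If $z\in\fa_1$ is even, then $(\mathrm{ad}\,z)^l\fa_0\subseteq\fa_l$, so the generalized eigenspaces of $z$ are submodules. Hence $z-\tau(z)$ is nilpotent on $U$.

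We compute $\tau$ on $\fa_1$. By Lemma \ref{comm}(2), the space $[\fm\fh,\fa_0]$ contains $\fm^2\fh$, $\fm_\circ\fg$ and $\fn\fm_\circ F$. So $\tau(\fa')=0$ by \eqref{const}. For $\sigma\in\fn$, $\rho\in R$ and $x\in F$,
\begin{equation}\label{key}
[\sigma\partial_1,(t_1-1)\rho x]=t_1\sigma\rho x\equiv\sigma\rho x\pmod{\fa'} .
\end{equation}
Thus $\tau(\fn_{\bar0}RF)=0$. It remains to consider $\omega(\sigma,x):=\tau(\sigma x)$ for $\sigma\in R_{\bar1}$ and $x\in\fg_{\bar1}$. For $y\in\fg_{\bar0}$ we have
\[
[(t^r-1)u,\sigma x]\equiv\sigma(r\otimes u)x\pmod{\fa'},\qquad [y,\sigma x]=\sigma[y,x].
\]
So $\omega$ is a form on $P_\psi\times Q$. By \eqref{key}, $\omega(\sigma,x)$ depends only on the images of $\sigma\partial_1$ and $(t_1-1)x$ in $\End U$. Hence $\omega$ has finite rank.

Each even $z\in\fa_1$ now acts on $S_\omega$ by the scalar $\tau(z)$, and therefore acts nilpotently on $\Hom(S_\omega,U)$. By Lemma \ref{schur}(2), the $\fa_1$-invariants in $\Hom(S_\omega,U)$ form a nonzero $\widehat\fg$-module. Let $V$ be a simple submodule of it. The evaluation map $V\otimes S_\omega\to U$ is a nonzero homomorphism of simple modules, hence an isomorphism.
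\end{proof}

For $V$ and $\omega$ as in Theorem \ref{fibres}, put
\[
T(\lambda,\psi,\omega,V)=\cF_\lambda(V\otimes S_\omega).
\]
Its weight spaces have dimension $2^{m\,\mathrm{rank}\,\omega}\dim V$. If $\omega=0$, it is an \emph{evaluation module}, meaning that $\sigma y$ acts as $\psi(\sigma)y$ for all $\sigma\in R$, $y\in\fK$.

\begin{prop}\label{simple}
If $\omega\ne0$ or $\fg V\neq0$, then $T(\lambda,\psi,\omega,V)$ is simple.
\end{prop}

\begin{proof}
It suffices to show that every submodule is stable under multiplication by each $t^r$. For then it has the form $\bigoplus_\mu U't^\mu$, and $U'$ is an $\fa_0$-submodule by \eqref{jetaction}.

If $\omega(\sigma,x)=1$, then $\sigma t^rx$ acts as multiplication by $t^r$. Suppose that $\omega=0$ and $\fg V\ne0$. Let $\mathcal A\subseteq\End V$ be the span of all nonempty products of elements of $\fg$. Its radical is graded, and is stable under the derivations given by $\fp$. So $(\mathrm{rad}\,\mathcal A)V$ is a proper submodule, and $\mathcal A$ is semisimple. Since $\mathcal AV=V$, the identity of $V$ lies in $\mathcal A$, say $1=\sum x_1x_2\cdots x_p$. Then $\sum(t^rx_1)x_2\cdots x_p$ acts as multiplication by $t^r$.
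\end{proof}

In the remaining case with $m=n$, the module is a module of tensor fields for $W_n$, and its simple quotients are known \cite{BF}.

\section{Simple cuspidal modules for map superalgebras}\label{cusp}

Let $M$ be a simple cuspidal $\fK_R$-module supported in $\lambda+H$. The completion $\ol M=\prod_{\mu\in\lambda+H}M_\mu$ is again a $\fK_R$-module. We write $\phi_\mu$ for the components of $\phi\in\ol M$.

\begin{lemm}\label{finite}
For each $p\in\bN$, the space $\ol M(p)=\{\phi\in\ol M\mid\fm^pW_m\phi=0\}$ is finite dimensional.
\end{lemm}

\begin{proof}
Let $j\le m$ and $\mu_j=\langle\partial_j,\mu\rangle$. The $\mu$-component of the equation $(t_j^{\pm1}-1)^p\partial_j\phi=0$ expresses $\mu_j\phi_\mu$ linearly through $\phi_{\mu\mp\epsilon_j},\dots,\phi_{\mu\mp p\epsilon_j}$. By induction, $\phi\in\ol M(p)$ is determined by the finitely many components with $|\mathrm{Re}\,\mu_j|\le p$ for all $j\le m$.
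\end{proof}

For $y\in R\otimes F$, $w\in M$ and homogeneous $\rho\in R$, put
\[
\Delta(y,w)=\sum_{r\in H}(t^ry)w\in\ol M,\qquad \Phi_\rho=\mathrm{Span}\{\Delta(\rho v,w)\mid v\in\fh_m,\ w\in M\}.
\]

\begin{lemm}\label{Phi}
\begin{enumerate}
\item Each $\Phi_\rho$ is a finite dimensional $\fc$-submodule of $\ol M$.
\item $J=\{\rho\in R\mid\rho W_mM=0\}$ is a cofinite ideal of $R$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) For $a=\sum a_st^s\in\fm$ put $\dot a=\sum a_ss$. Thus $\dot a=0$ when $a\in\fm^2$. Let $x\in R\otimes F$ be homogeneous and $v\in\fh_m$. In the formal sum $\sum_r[t^rv,ax]$, the coefficient of $t^{r'}$ is
\[
\sum_sa_s\big(\langle v,s\rangle x+((r'-s)\otimes v)x\big)=-D_{\dot a,v}x .
\]
Consequently
\begin{equation}\label{delta}
(-1)^{|\rho||x|}(ax)\Delta(\rho v,w)=\Delta(\rho v,(ax)w)+\Delta(\rho D_{\dot a,v}x,w).
\end{equation}
This shows that $\Phi_\rho$ is stable under $\fm^2\fK_R$ and under $\fm W_m$.

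The map $\varphi\mapsto\sum_r\varphi(t^r)$ identifies a weight space of the $A$-cover of the $W_m$-module $M$ with $\Phi_1$. So $\Phi_1$ is finite dimensional by Theorem \ref{BF}(1). By Lemma \ref{ann}(1), it is killed by $R\fm^lW_m$ for some $l$. Since $[\fm^{l+1}W_m,RW_m]\subseteq R\fm^lW_m$, we obtain
\begin{equation}\label{inM}
\Phi_1+RW_m\Phi_1\subseteq\ol M(l+1).
\end{equation}
Apply $(t_1-1)x$, with $x\in\rho\fh_m$, to $\Delta(\partial_1,w)$. As $D_{\epsilon_1,\partial_1}$ is invertible on $\fh_m$, formula \eqref{delta} gives $\Phi_\rho\subseteq\Phi_1+RW_m\Phi_1$. So $\Phi_\rho$ is finite dimensional by Lemma \ref{finite}.

(2) As $W_m$ is simple, an ideal of $RW_m$ that contains $\rho\fh_m$ contains $R\rho W_m$. So $J$ is an ideal, and $\rho\in J$ as soon as $\rho\fh_mM=0$.

Let $M^0$ be the finite dimensional space of vectors of $M$ killed by $\fh_m$. It is stable under $R\fh_m$. By \eqref{inM} and Lemma \ref{finite}, the elements $\rho$ with $\rho\fh_m(\Phi_1+M^0)=0$ form a cofinite subspace of $R$. For such $\rho$, the operators in $\rho\fh_m$ preserve weights, so they kill all components of elements of $\Phi_1$. These components span $W_mM$, and $M=W_mM+M^0$. Hence $\rho\in J$.
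\end{proof}

\begin{theo}\label{cuspidal}
Every simple cuspidal $\fK_R$-module is isomorphic to $\bC_\chi\otimes N$, where $\chi$ is a character and $N$ is either trivial or a simple quotient of some $T(\lambda,\psi,\omega,V)$.
\end{theo}

\begin{proof}
Suppose first that $W_mM=0$. Then $R\fK'M=0$ by Lemma \ref{comm}(4). So $M$ is a single weight space, and it is one dimensional by Lemma \ref{schur}(1).

Now suppose $W_mM\ne0$. Then $R/J$ is a nonzero finite dimensional supercommutative superalgebra, so it has a one dimensional ideal. In other words, there are a homogeneous $\rho\notin J$ and a homomorphism $\psi:R\to\bC$, with kernel $\fn$, such that $\rho\fn\subseteq J$. The space $\Phi_\rho$ is nonzero. Since $[\rho W_m,\fn\fK]\subseteq[JW_m,\fK]$ kills $M$, the space $\Phi_\rho$ is stable under $\fn\fK$.

By Lemmas \ref{Phi}(1) and \ref{ann}(2), $\Phi_\rho$ is killed by $\fb=\fa_l\cap R\fK'$ for some $l$. Now $\fb$ is an ideal of $\fa_0$ and contains $\fm^{l+1}W_m$. Hence $\{\phi\in\ol M\mid\fb\phi=0\}$ is a nonzero $\fa_0$-module, and it is finite dimensional by Lemma \ref{finite}. Let $U$ be a simple submodule of it.

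Take $\phi\in U$ and $z\in\fK_R$ of degree $r$, and put $u=\ev z$. Then
\[
z\phi_\mu=\big(\langle u,\mu\rangle\phi+(z-u)\phi+\langle u,r\rangle\phi\big)_{\mu+r}.
\]
Let $\bC_{\tr}$ be the one dimensional $\widehat\fg$-module on which $\fg$ acts by zero and $\fp$ by the trace. On it $z-u$ acts by $\langle u,r\rangle$. Comparing with \eqref{jetaction}, we see that $\phi t^\mu\mapsto\phi_\mu$ is a nonzero homomorphism $\cF_\lambda(U\otimes\bC_{\tr})\to M$. It is onto because $M$ is simple. Apply Theorem \ref{fibres} to $U\otimes\bC_{\tr}$.
\end{proof}

\begin{coro}\label{evaluation}
The following are equivalent.
\begin{enumerate}
\item Every nontrivial simple cuspidal $\fK_R$-module is one dimensional, or is the tensor product of a character and an evaluation module.
\item $Q=0$, or $P_\psi=0$ for all $\psi$.
\end{enumerate}
They hold, for instance, if $R_{\bar1}=0$, if $\fg_{\bar1}=0$, or if $\fg$ is perfect.
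\end{coro}

\begin{proof}
If (2) holds, then $\omega=0$ in Theorem \ref{cuspidal}. Otherwise we can choose $\psi$ and $\omega\ne0$. Then $T(\lambda,\psi,\omega,\bC)$ is simple by Proposition \ref{simple}, and $R_{\bar1}\fh$ acts on it nontrivially by \eqref{clifford}. But $R_{\bar1}\fh$ kills all characters and all evaluation modules.
\end{proof}

\section{Simple quasi-finite modules for map superalgebras}\label{qf}

Each $\ell$ gives a grading $\fL_R=\bigoplus_k\fL_R^{(k)}$ by level. For a simple weight $\fL_R^{(0)}$-module $X$, let the positive levels act on $X$ by zero, and let $L_\ell(X)$ be the unique simple quotient of the induced $\fL_R$-module. Every simple $\ell$-bounded module is $L_\ell(X)$, where $X$ is its top level.

After a change of basis of $\bZ^n$ we may take $\ell(r)=r_n$. Then $\fL_R^{(0)}$ is the algebra $\fK_R$ with $m=n-1$ if $n\ge2$. It is $R\otimes(\bC d_0\oplus\fg)$ if $n=1$.

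\begin{lemm}\label{witt}
Let $N$ be a quasi-finite $W$-module supported in one coset of $\bZ^n$.
\begin{enumerate}
\item Let $N$ be simple, nontrivial and $\ell$-bounded. Then every element of the coset below the top level is a weight. If $\gamma\in\bZ^n$ and $\ell(\gamma)>0$, then $\dim N_{\mu-k\gamma}$ $(k\in\bN)$ is unbounded for some $\mu$.
\item If all simple subquotients of $N$ are cuspidal, then so is $N$. If they are all $\ell$-bounded, then so is $N$.
\item Let $n=1$, and let each vector of $N$ be killed by $d_i$ for $i\gg0$. Then $\supp N$ is bounded above. If moreover $\dim N_{\lambda-k}$ $(k\in\bN)$ is bounded for some $\lambda$ in the coset, then $N=N_0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The top contains a vector $w\ne0$ of weight $\mu\ne0$, since otherwise the top, and hence $N$, would be trivial. Given $\gamma$ with $\ell(\gamma)>0$, choose $u\in\fh$ with $\langle u,\gamma\rangle=1$ and $\langle u,\mu\rangle\ne0$. The elements $t^{k\gamma}u$ span a copy of $W_1$, for which $w$ is a highest weight vector of nonzero weight. Thus $(t^{-\gamma}u)w\ne0$, which gives the first claim. A nontrivial simple highest weight $W_1$-module is not cuspidal, by Theorem \ref{BF}(2). This gives the second claim.

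(2) Fix $\nu\ne0$ in the coset. By induction on $\dim N_\nu$, the module $N$ has a finite filtration each of whose factors is simple or does not have $\nu$ as a weight. Consider a factor of the second kind. Under the first hypothesis, its simple subquotients are trivial by Theorem \ref{BF}(2), so it is concentrated in weight $0$. Under the second hypothesis, its nonzero weights have level at most $\ell(\nu)$, by (1). Both claims follow.

(3) The hypothesis passes to subquotients. It fails for a nontrivial simple lowest weight module, by the proof of (1). It also fails for a nontrivial simple subquotient of a module of tensor fields, where $d_iv_\mu=(\mu+ib)v_{\mu+i}$. So all simple subquotients of $N$ are bounded above, and (2) applies. Under the additional hypothesis they are all trivial, by (1).
\end{proof}

The next lemma takes the place of finite generation of $\fL_R$.

\begin{lemm}\label{ray}
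Let $M$ be a simple quasi-finite $\fL_R$-module and $0\ne\gamma\in\bZ^n$. Suppose that $\dim M_{\mu-k\gamma}$ $(k\in\bN)$ is unbounded for some $\mu$. Then for every $\nu$ we have $M_{\nu+k\gamma}=0$ for $k\gg0$.
\end{lemm}

\begin{proof}
Choose $u\in\fh$ with $\langle u,\gamma\rangle=1$, and write $d_i=t^{i\gamma}u$ and $e=\gamma\otimes u$. The $d_i$ span a copy of $W_1$, and $N=\bigoplus_kM_{\mu+k\gamma}$ is a quasi-finite module for it. Let $N^+$ be the submodule of vectors killed by $d_i$ for $i\gg0$.

Fix $\beta\in\bZ^n$ and $x\in R\otimes F$. Write $y(j)=t^{\beta+j\gamma}y$ and $\alpha=\langle u,\beta\rangle$, so that
\[
[d_i,y(j)]=\big((\alpha+j)y+i\,ey\big)(i+j).
\]
Let $N^{\beta,x}$ consist of the $w\in N^+$ such that, for each $p\in\bZ_+$, we have $(e^px)(j)w=0$ for $j\gg0$. This is a $W_1$-submodule.

Let $Z_k$ be the common kernel of $d_k,d_{k+1},x(k),x(k+1)$ on $M_{\mu-k\gamma}$, where $k\in\bN$. These operators map into four weight spaces that do not depend on $k$. So the codimension of $Z_k$ is bounded. We claim that $Z_k\subseteq N^{\beta,x}$.

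The elements $d_k,d_{k+1}$ generate all $d_i$ with $i\gg0$, so $Z_k\subseteq N^+$. Suppose that $y(k')$ and $y(k'+1)$ kill $w\in N^+$. For $j\gg0$, the elements $[d_{j-k'},y(k')]$ and $[d_{j-k'-1},y(k'+1)]$ also kill $w$. They are combinations of $y(j)$ and $(ey)(j)$ with determinant $-(\alpha+j)$. So $y(j)$ and $(ey)(j)$ kill $w$ for $j\gg0$. The claim follows by induction on $p$.

By the claim and Lemma \ref{witt}(3), $d_0$ acts by zero on $N^+/N^{\beta,x}$. Also $Z_k\neq0$ for infinitely many $k$, so $N^+$ contains a $d_0$-eigenvector $w$ with nonzero eigenvalue. This vector lies in $N^{\beta,x}$ for all $\beta$ and $x$. Therefore
\[
M'=\{w\in M\mid\text{for all }\beta,x\text{ we have }(t^{\beta+j\gamma}x)w=0\text{ for }j\gg0\}
\]
is nonzero. By \eqref{bracket}, $[t^{\beta+j\gamma}x,t^sy]=t^{\beta+s+j\gamma}(x'+jx'')$ with $x',x''$ independent of $j$. So $M'$ is a submodule, and $M'=M$. Now apply Lemma \ref{witt}(3) to $\bigoplus_kM_{\nu+k\gamma}$.
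\end{proof}

\begin{prop}\label{dichotomy}
A simple quasi-finite $\fL_R$-module $M$ that is not cuspidal is isomorphic to $L_\ell(X)$ for some $\ell$ and some simple cuspidal $\fL_R^{(0)}$-module $X$.
\end{prop}

\begin{proof}
By Lemma \ref{witt}(2) and Theorem \ref{BF}(2), $M$ has a nontrivial simple $W$-subquotient $S$ that is $\ell$-bounded for some $\ell$. By Lemmas \ref{witt}(1) and \ref{ray}, $\supp M$ contains no ray $\nu+\bN\gamma$ with $\ell(\gamma)>0$.

The support of a nontrivial simple cuspidal $W$-module contains such a ray. So does that of a nontrivial simple $\ell'$-bounded module with $\ell'\ne\ell$: choose $\gamma$ with $\ell(\gamma)>0\ge\ell'(\gamma)$ and use Lemma \ref{witt}(1). Hence all simple $W$-subquotients of $M$ are $\ell$-bounded. By Lemma \ref{witt}(2), so is $M$, and $M\cong L_\ell(X)$.

If $n=1$, then $X$ is a weight space of $M$. Let $n\ge2$, and suppose that $X$ is not cuspidal. Theorem \ref{BF}(2) and Lemma \ref{witt}, applied to $W_{n-1}$, give $0\ne\gamma\in\ker\ell$ and $\mu$ such that $\dim X_{\mu-k\gamma}$ $(k\in\bN)$ is unbounded. By Lemma \ref{ray}, $\supp M$ contains no ray in the direction $\gamma$. But $\supp S$ does, by Lemma \ref{witt}(1). This is a contradiction.
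\end{proof}

\begin{theo}\label{main}
Let $n\ge1$, let $\fg$ be any Lie superalgebra with an action of $\gl_n$ by even derivations, and let $R$ be any unital supercommutative associative superalgebra. The simple quasi-finite $\fL_R$-modules are exactly the modules $\bC_\chi\otimes N$, where $\chi$ is a character of $\fL_R$ and $N$ is one of the following.
\begin{enumerate}
\item The trivial module, or a simple quotient of a module $T(\lambda,\psi,\omega,V)$ for $\fL_R$.
\item For $n\ge2$: a module $L_\ell(X)$, where $X$ is a simple quotient of a module $T(\lambda,\psi,\omega,V)$ for $\fL_R^{(0)}$.
\item For $n=1$: a module $L_\ell(X)$ with $\ell=\pm\mathrm{id}$, where $X$ is a simple finite dimensional $(R/J)\otimes(\bC d_0\oplus\fg)$-module for a cofinite ideal $J$ of $R$.
\end{enumerate}
\end{theo}

\begin{proof}
We take $\ell(r)=r_n$ and put $H=\ker\ell$. Note that $L_\ell(\bC_\chi\otimes X)\cong\bC_\chi\otimes L_\ell(X)$ for every character $\chi$ of $\fL_R$.

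\emph{Step 1: the listed modules are quasi-finite.} This is clear in case (1). In cases (2) and (3), $X$ is a quotient of a module $\mathcal X=\bigoplus_{\mu\in\lambda+H}Ut^\mu$ with $\dim U<\infty$ and with the following two properties.

(a) For $y\in R\otimes F$ and $r\in H$, we have $(t^ry)\cdot wt^\mu=(\Pi_y(r,\mu)w)t^{\mu+r}$, where $\Pi_y$ is a polynomial of degree at most $1$ in $(r,\mu)$.

(b) There are cofinite ideals $J\subseteq R$ and $\fk\subseteq\fg$ with $\Pi_y=0$ for all $y\in JF+R\fk$.

In case (2), property (a) follows from \eqref{jetaction} and \eqref{clifford}. For (b), take $J=\fn\cap\bigcap_i\ker\zeta_i$ and $\fk=\{x\in\fg\mid xV=0\}\cap\bigcap_i\ker\theta_i$. In case (3), take $\mathcal X=X$ and $\fk=\{x\in\fg\mid(Rx)X=0\}$.

Let $\fk_j$ be the set of $x\in\fg$ such that $Y_1\cdots Y_ix\in\fk$ for all $0\le i\le j$ and all $Y_1,\dots,Y_i\in\gl_n$. It is a cofinite ideal of $\fg$. So $E_j=JF+R\fk_j$ is cofinite in $R\otimes F$, and $[\fL_R,AE_j]\subseteq AE_{j-1}$ for $j\ge1$.

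A weight space of $L_\ell(X)$ of weight $\mu$, lying $k\ge1$ levels below the top, is spanned by the images of the vectors
\[
\eta=(t^{r_1}y_1)\cdots(t^{r_p}y_p)\,wt^{\mu-r_1-\dots-r_p},\qquad \ell(r_i)<0,\quad\sum\ell(r_i)=-k,
\]
of the module induced from $\mathcal X$. There are finitely many choices for the levels $\ell(r_i)$ and the parities of the $y_i$; fix one. A combination of these vectors vanishes in $L_\ell(X)$ if it is killed by all products $z=z_1\cdots z_q$ of homogeneous elements of positive levels with total level $k$. Note that $p,q\le k$.

Move the factors of positive level in $z\eta$ to the right and those of negative level to the left. This expresses $z\eta$ as a sum of products of iterated brackets of level zero, acting on $\mathcal X$. In each term, each of the $p+q$ factors is used exactly once. So, by \eqref{bracket}, (a) and (b), the coefficient of $z\eta$ in $U$ has the following form for fixed $z$. It is multilinear in $w$ and in the classes of the $y_i$ modulo $E_{2k}$, and it is polynomial of degree at most $2k$ in $(r_1,\dots,r_p)$.

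Let $\mathcal P$ be the space of such polynomials. All the maps $\eta\mapsto z\eta$ thus factor through one finite dimensional space, namely $((R\otimes F)/E_{2k})^{\otimes p}\otimes U\otimes\mathcal P^*$. Hence the weight space is finite dimensional.

\emph{Step 2: the list is complete for $n=1$.} By Theorem \ref{cuspidal} and Proposition \ref{dichotomy}, we need only consider a quasi-finite module $L_\ell(X)$ with $\dim X<\infty$. The space $J_0=\{\sigma\in R\mid\sigma d_{-1}X=0\}$ is cofinite. Let $J=J_0R$. Bracketing $J_0d_{-1}$ with $\fL_R^{(1)}$ shows that $Jd_0$ and $J(d-1)\fg$ kill $X$. Since
\[
[x,y]=(d-1)[x,y]-[(d-1)x,y]-[x,(d-1)y],
\]
$J[\fg,\fg]$ kills $X$ as well. By Lemma \ref{schur}(1), $JF$ acts on $X$ through an even linear form on $J\otimes(F/F')$. Extend this form to a character $\chi$ of $\fL_R$. Then $JF$ kills $\bC_{-\chi}\otimes X$, and we are in case (3).

\emph{Step 3: the list is complete for $n\ge2$.} Again we consider a quasi-finite $L_\ell(X)$ with $X$ cuspidal. By Theorem \ref{cuspidal}, $X=\bC_\chi\otimes X_0$, where $\chi$ is a character of $\fL^{(0)}_R$ and $X_0$ is trivial or a quotient of some $T(\lambda,\psi,\omega,V)$. If $\dim X<\infty$, then $W_{n-1}X=0$ and $X$ is a character. So we may assume that $X_0$ is trivial or infinite dimensional. It remains to show that $\chi$ extends to $\fL_R$.

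Suppose it does not. By Lemma \ref{comm}(3), $c=\chi(D_{\epsilon_n,u}x)\ne0$ for some $u\in\fh$ and some even $x\in R\otimes\fg$. For $r,s\in H$ put $u_s=t^{s+\epsilon_n}u$ and $x_r=t^{r-\epsilon_n}x$. Then
\[
[u_s,x_r]=t^{r+s}\big(\langle u,r+s\rangle x+D_{s,u}x+D_{\epsilon_n,u}x\big),\qquad \chi([u_s,x_r])=c\,\delta_{r+s,0}.
\]

Suppose first that $X=\bC w$ is one dimensional. Since $\chi$ vanishes on $RB[\fg,\fg]$, we get
\[
u_{-s}u_s\,x_rx_{-r}w=c^2(\delta_{s,r}+\delta_{s,-r})w .
\]
So the vectors $x_rx_{-r}w$, taken for $r\in H$ up to sign, are linearly independent. They all have the same weight, which is a contradiction.

Suppose next that $X_0$ is an infinite dimensional quotient of $\bigoplus Ut^\mu$. There is $w\in U$ such that the image $w_\mu\in X$ of $wt^\mu$ is nonzero for infinitely many $\mu$. Hence $I=\{r\in H\mid w_{\lambda-r}\ne0\}$ is infinite. The vectors $x_rw_{\lambda-r}$ $(r\in I)$ have the same weight. By (a),
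\[
u_s\,x_rw_{\lambda-r}=c\,\delta_{r+s,0}\,w_{\lambda+s}+f_s(r),
\]
where $f_s:H\to X_{\lambda+s}$ is a polynomial of degree at most $2$. By quasi-finiteness, there is a nontrivial finite relation $\sum_{r\in I}a_rx_rw_{\lambda-r}=0$ that also satisfies the finitely many linear conditions $\sum a_rf(r)=0$, for all polynomials $f$ of degree at most $2$. Applying $u_{-r}$ gives $c\,a_rw_{\lambda-r}=0$ for every $r\in I$. This contradiction completes the proof.
\end{proof}

\section{Examples}\label{example}

\begin{exam}\label{counter}
Simple cuspidal modules that are not evaluation modules.
\end{exam}

Let $n=1$, let $\fg=\bC x$ with $x$ odd and $d=0$, and let $R=\Lambda(\xi)$. Then $\fL_R$ has even basis elements $d_i$ and $e_i=\xi t^ix$, and odd basis elements $g_i=\xi d_i$ and $x_i=t^ix$. The nonzero brackets are
\begin{gather*}
[d_i,d_j]=(j-i)d_{i+j},\qquad[d_i,g_j]=(j-i)g_{i+j},\\
[d_i,x_j]=jx_{i+j},\qquad[d_i,e_j]=[g_i,x_j]=je_{i+j}.
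\end{gather*}
Both $P_\psi$ and $Q$ are one dimensional, and there are no nonzero characters.

For $\lambda,b\in\bC$ and $c\ne0$, take even vectors $v_\mu$ and odd vectors $w_\mu$ $(\mu\in\lambda+\bZ)$, and put
\begin{align*}
d_iv_\mu&=(\mu+ib)v_{\mu+i},& d_iw_\mu&=(\mu+i(b+1))w_{\mu+i},\\
x_iv_\mu&=i\,w_{\mu+i},& x_iw_\mu&=0,\\
g_iv_\mu&=0,& g_iw_\mu&=c\,v_{\mu+i},\\
e_iv_\mu&=c\,v_{\mu+i},& e_iw_\mu&=c\,w_{\mu+i}.
\end{align*}
These are the modules $T(\lambda,\psi,\omega,V)$ with $\omega\ne0$. They are simple and cuspidal, and $\xi\fL$ acts on them nontrivially. By Theorem \ref{cuspidal}, the only other simple cuspidal modules are those of $W_1$.

All hypotheses of \cite[Theorems 5.3 and 5.6]{CLW} hold here, so the evaluation statements in those theorems fail. The proof of the former uses that the ideal of $\mathcal T_\psi$ generated by elements vanishing to high order at $t=1$ contains $\ker\psi\otimes\fL$. In this example it does not.

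\begin{exam}
The eigenvalue $1$.
\end{exam}

Let $n=1$, let $\fg=\bC e$ be even with $d=1$, and let $R$ be commutative. Every linear form $\chi$ on $R$ gives a character, and $e$ kills every simple finite dimensional $\widehat\fg$-module. So the simple cuspidal modules are obtained as follows: take the trivial module, or a simple cuspidal $W_1$-module evaluated at a point of $R$, and let $\sigma t^ie$ act by $\delta_{i,0}\chi(\sigma)$. For $R=\bC$, modules of this kind were noticed in \cite[Example 6.1]{CLW}.

\begin{exam}
Highest weight modules for infinite dimensional $\fg$.
\end{exam}

Let $n=1$ and $R=\bC$. Let $\fg=\bC[z]$ be even and abelian, and let $d$ be multiplication by $z$. By Theorem \ref{main}, the simple highest weight module is quasi-finite for \emph{every} highest weight $\varphi\in(\bC d_0\oplus\fg)^*$. If $\varphi(z^k)=k!$, then $\varphi$ vanishes on no nonzero $d$-stable subspace of $\fg$. So, unlike the cuspidal modules for this algebra, this module does not come from a finite dimensional quotient of the pair $(\fg,d)$.

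\end{document}
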